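\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tw}{tw}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pst}[1]{P_{s,t}^{#1}}
\newcommand{\PC}[1]{P_C^{#1}}

\title{On the extension complexity of cardinality constrained\\ cycle and path polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the convex hull of the simple $(s,t)$-paths, or of the simple cycles, in a complete graph or digraph on $n$ nodes whose lengths belong to a prescribed set with maximum $k\ge3$. We ask how many inequalities a linear description needs if arbitrary auxiliary variables are allowed. For paths the answer is $2^{\Theta(k)}n^2$, up to a factor $\log n$. For cycles it is $n^{3+o(1)}$ when $k=o(\log n)$, and for triangles it is exactly $\binom n3$. The dominant of the paths with at most $k\le n/2$ arcs needs $\Theta(kn^2)$ inequalities, so the Bellman--Ford formulation is optimal. The method extends to every fixed graph $H$: the polytope of the transversal copies of $H$ needs $\Theta(n^{\tw(H)+1})$ inequalities, where $\tw$ denotes treewidth. In the other direction, we give a formulation of cubic size for the dominant of the odd, or even, $(s,t)$-paths of an undirected graph.
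\end{abstract}

\section{Introduction}

Let $D_n=(N,A)$ and $K_n=(N,E)$ be the complete digraph and the complete graph on $n$ nodes, and fix two different nodes $s$ and $t$. A \emph{cardinality sequence} is a list $c=(c_1,\dots,c_m)$ of integers with $1\le c_1<\dots<c_m$. We write $\Pst{c}(D_n)$ and $\PC{c}(D_n)$ for the convex hulls of the incidence vectors of the simple $(s,t)$-paths and of the simple cycles whose number of arcs occurs in $c$. The polytopes $\Pst{c}(K_n)$ and $\PC{c}(K_n)$ are their undirected versions. We assume that every $c_p$ is the length of some path or cycle, respectively, and we put $k:=c_m$ throughout. The superscript $\le k$ stands for $(1,\dots,k)$, and no superscript means no restriction. The \emph{dominant} of $P\subseteq\R^d$ is $\dom P:=P+\R^d_+$. Logarithms have base $2$.

Kaibel and Stephan \cite{KS} characterized the integer points of these four polytopes by facet defining inequalities. To optimize by linear programming alone, one needs a description of the whole polytope. An \emph{extended formulation} of a polyhedron $P$ is a system of linear equations and inequalities whose solution set is mapped onto $P$ by an affine map. Its \emph{size} is the number of inequalities, and the \emph{extension complexity} $\xc(P)$ is the least possible size. Table 1 lists earlier results.

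\begin{table}[ht]
\caption{\bf Earlier work on descriptions of path and cycle polyhedra}
\medskip\centering\small
\begin{tabular}{|rl|}\hline
Kaibel, Stephan \cite{KS}: & integer characterizations for all $c$\\
Kaibel, Pashkovich, Theis \cite{KPT}: & $\xc(\PC{(k)}(K_n))\le 2^{O(k)}n^3\log n$;\\
 & lower bounds for symmetric formulations\\
Fiorini et al.\ \cite{FMPTW}: & $\xc(\PC{(n)}(K_n))\ge2^{\Omega(\sqrt n)}$\\
Rothvoss \cite{Rot}: & $\xc(\PC{(n)}(K_n))\ge2^{\Omega(n)}$\\
Gouveia \cite{Gou}: & layered formulation of size $O(kn^2)$\\
 & for paths with at most $k$ arcs\\
Schrijver, Seymour \cite{SS}: & exponential description of the\\
 & dominant of odd paths\\ \hline
\end{tabular}
\end{table}

The small formulations in this table come from dynamic programming. When $k=o(\log n)$, we know of no earlier lower bound for unrestricted formulations that exceeds the order $n^2$ of the dimension. Our main result is that dynamic programming is essentially optimal. There is an absolute constant $\gamma>0$ such that for every cardinality sequence with $k\ge3$, in the directed and in the undirected case,
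\begin{align}
\Omega(2^{\gamma k}n^2)\ &\le\ \xc(\Pst{c})\ \le\ 2^{O(k)}n^2\log n, \label{mainpath}\\
\Omega(n^3/k+2^{\gamma k}n^2)\ &\le\ \xc(\PC{c})\ \le\ 2^{O(k)}n^3\log n. \label{maincycle}
\end{align}
Thus, for paths, the exponential factor and the number of arcs must be paid for simultaneously. For directed paths and $k\le\log n$ we improve the lower bound to $2^{k-o(k)}n^2$. We also determine the exact order for several dominants:
\[
\xc(\dom\Pst{\le k}(D_n))=\Theta(kn^2)\quad(3\le k\le n/2),\qquad \xc(\dom P_C(D_n))=\Theta(n^3).
\]
For odd or even paths in $K_n$, \eqref{mainpath} gives exponential extension complexity. In contrast, we show that their dominants have formulations of size $O(n^3)$. We are not aware of an earlier formulation of polynomial size for them.

The method is easiest to see for triangles. Color the nodes red and blue. Every triangle has at least one edge whose ends have the same color, and this valid inequality is strict exactly for the monochromatic triangles. By an observation of Yannakakis \cite{Yan}, each inequality of an extended formulation determines a fixed set of triangles, and for every coloring the monochromatic triangles form a union of such sets. But a large fixed set of triangles is unlikely to be monochromatic under a random coloring. With the right probabilities, one inequality turns out to be worth at most one triangle.

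A triangle consists of an arc $(u,v)$ and an index that is chosen before the arc and repeated after it. A cycle repeats its first node at no cost. We show that a path can be made to repeat an index as well. A bound on the length provides $\Omega(k)$ values for the index, and the requirement that the path be simple provides almost $2^k$ values.

The exponents $2$ and $3$ in \eqref{mainpath} and \eqref{maincycle} exceed the treewidths of a path and a cycle by one. This is a general rule: for \emph{every} fixed graph $H$, the polytope of transversal copies of $H$ has extension complexity $\Theta(n^{\tw(H)+1})$. This settles the question ``Can you beat treewidth?''\ of Marx \cite{Marx} for extended formulations, with the exact exponent. That exponent was known for monotone arithmetic circuits \cite{KPR}. For extended formulations, earlier lower bounds in terms of treewidth concern selected graphs or minor-closed classes \cite{AFHMS,FMP}, and the general lifting theorems of \cite{CLRS,KMR} lose a constant factor in the exponent. Closest in spirit is the recent near-cubic bound for the spanning tree polytope \cite{Tree}, to which covering arguments like ours do not apply \cite{KT}.

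In Section 2 we treat triangles and relate the polytopes to each other. Section 3 deals with directed path polytopes and with dominants of path polytopes. Section 4 transfers the bounds to the remaining polytopes and proves the result on treewidth.

\section{The relationship between triangle, path, and cycle polytopes}

We write $Q\preceq P$ if $Q$ is an affine image of a face of $P$. This relation is transitive. Restricting to a subgraph means passing to a face, because the inequalities $x_e\ge0$ are valid. The following facts are standard; (ii) is due to Balas \cite{Balas}.

\begin{Lemma}\label{L:basic}
(i) If $Q\preceq P$, then $\xc(Q)\le\xc(P)$.\\
(ii) If $P_1,\dots,P_r$ are nonempty pointed polyhedra with the same recession cone, then $\xc(\conv\bigcup_iP_i)\le\sum_i(\xc(P_i)+1)$.\\
(iii) The extension complexity of a polytope is at most its number of vertices.\\
(iv) In a digraph with $q$ arcs, the dominant of the $(s,t)$-path polytope has extension complexity $O(q)$. If the digraph is acyclic, so has the polytope itself. \hfill$\Box$
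\end{Lemma}

Next we state the rectangle covering bound \cite{Yan,FKPT} in the fractional form that we need.

\begin{Lemma}\label{L:cover}
Let $P$ be a polytope with vertex set $X$, $|X|\ge2$. For each $x\in X$ let $f_x$ be a random affine function, drawn from a finite set, that is nonnegative on $X$ and positive at $x$. Suppose that
\[
\omega(T):=\sum_{x\in T}\Pr[\,f_x>0\text{ on }T\,]\le\omega\qquad\text{for all }T\subseteq X.
\]
Then $\xc(P)\ge|X|/\omega$.
\end{Lemma}

\begin{proof}
Take an extended formulation with $r$ inequalities, and choose a solution $q(x)$ that is mapped to $x$ for each $x\in X$. Let $T_i$ be the set of all $x$ for which the $i$-th inequality is strict at $q(x)$. Put $I(x):=\{i:x\in T_i\}$. This set is nonempty. Otherwise the solution set would be a cone with apex $q(x)$, and its bounded image would be a single point.

Let $f$ be affine, nonnegative on $X$, and positive at $x$. We claim that $f>0$ on $T_i$ for some $i\in I(x)$. If not, choose $x^i\in T_i$ with $f(x^i)=0$ for each $i\in I(x)$, and let $\bar q$ be the average of the points $q(x^i)$. The inequalities in $I(x)$ are strict at $\bar q$, and the others are tight at $q(x)$. Hence $\bar q+\varepsilon(\bar q-q(x))$ is a solution for small $\varepsilon>0$. At its image, $f$ has the value $-\varepsilon f(x)<0$, a contradiction.

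It follows that $1\le\sum_{i\in I(x)}\Pr[f_x>0\text{ on }T_i]$ for every $x$. Summing over $x$ gives $|X|\le\sum_i\omega(T_i)\le r\omega$.
\end{proof}

\begin{Theorem}\label{T:triangle}
Let $G$ be a graph with at least two triangles. The extension complexity of the convex hull of the triangles of $G$ equals the number of these triangles.
\end{Theorem}

\begin{proof}
The upper bound is Lemma \ref{L:basic} (iii). Given a triangle $x$, color its three nodes red. Color every other node independently, red with probability $1/4$ and blue otherwise. Let $f_x$ be the number of edges whose ends have equal colors, minus one. This affine function is $2$ on monochromatic triangles and $0$ on all other triangles.

Let $T$ be a nonempty set of triangles, and let the connected components of their union have $v_1,\dots,v_p\ge3$ nodes. The function $f_x$ is positive on $T$ if and only if every component is monochromatic. For $x$ in the $i$-th component, this has probability
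\[
4^{3-v_i}\prod_{j\ne i}\bigl((1/4)^{v_j}+(3/4)^{v_j}\bigr)\le4^{3-v_i}(7/16)^{p-1}.
\]
The $i$-th component contains at most $\binom{v_i}3$ triangles. The expression $\binom v34^{3-v}$ equals $1$ for $v=3$, and passing from $v$ to $v+1$ multiplies it by $(v+1)/(4v-8)\le1$. Therefore $\omega(T)\le p\,(7/16)^{p-1}\le1$, and Lemma \ref{L:cover} applies.
\end{proof}

Denote by $\Delta(a,b)$ the convex hull of the triangles of the complete tripartite graph $K_{a,b,b}$. By Theorem \ref{T:triangle},
\begin{equation}\label{delta}
\xc(\Delta(a,b))=ab^2\qquad(a\ge1,\ b\ge2).
\end{equation}
The next lemma lets us move between the four polytopes.

\begin{Lemma}\label{L:relation}
Let $k\ge3$.\\
(a) For each of the four polytopes, $P^{(k)}\preceq P^c$.\\
(b) Each undirected polytope is a linear image of the directed one with the same sequence $c$. The same holds for the dominants.\\
(c) $\Pst{(k-1)}(K_n)\preceq\PC{(k)}(K_n)$.\\
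(d) $\Delta(1,b)\preceq\Pst{(k)}(K_n)$ if $k-1+2b\le n$.\\
(e) Let $k=2k'-1+e$ with $e\in\{0,1\}$, and let $n'=\lfloor(n-e)/2\rfloor+1$. Then $\Pst{(k')}(D_{n'})\preceq\Pst{(k)}(K_n)$.
\end{Lemma}

\begin{proof}
For (a), take the face on which the coordinates sum to $k$. For (b), add the coordinates of opposite arcs. For (c), take the face on which the edge $st$ is used.

(d) Take a path with $k-3$ edges from $s$ to a node $p$, and two sets $U,V$ of $b$ further nodes each. Join $p$ to $U$, $U$ to $V$, and $V$ to $t$ by all edges. The $(s,t)$-paths of length $k$ correspond to the pairs $(u,v)\in U\times V$, and their last three edges give the projection onto $\Delta(1,b)$.

(e) We use the usual node splitting. Replace each node $v\ne s,t$ of $D_{n'}$ by an edge $v^-v^+$. Replace each arc $(u,v)$ with $u\ne t$ and $v\ne s$ by the edge $u^+v^-$, where $s^+=s$ and $t^-=t$. An $(s,t)$-path with $2k'-1$ edges has $2k'-2$ inner nodes, so it contains at most $k'-1$ edges of the form $v^-v^+$. Equality holds exactly for the paths that come from directed paths with $k'$ arcs, and these paths therefore span a face. If $e=1$, attach a pendant edge at $t$ and make its other end the terminal. The graph has $2n'-2+e\le n$ nodes.
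\end{proof}

\section{Extension complexity of path polyhedra}

\subsection{Bounds related to cardinality restrictions}

The upper bound is obtained by color coding \cite{AYZ}, as in \cite{KPT}.

\begin{Lemma}\label{L:upper}
$\xc(\Pst{c}(D_n))\le2^{O(k)}n^2\log n$.
\end{Lemma}

\begin{proof}
Fix $p$ and put $\ell=c_p+1$. There is a family of $2^{O(\ell)}\log n$ maps $\varphi:N\to\{1,\dots,\ell\}$ such that every set of $\ell$ nodes is mapped injectively by one of them \cite{AYZ}. For each $\varphi$, form the acyclic digraph on the pairs $(v,S)$ with $\varphi(v)\in S\subseteq\{1,\dots,\ell\}$. It has an arc from $(u,S)$ to $(v,S\cup\{\varphi(v)\})$ whenever $\varphi(v)\notin S$. Its paths from $(s,\{\varphi(s)\})$ to $(t,\{1,\dots,\ell\})$ correspond to the $(s,t)$-paths of length $c_p$ on which $\varphi$ is injective. Apply Lemma \ref{L:basic} (iv), and then (ii) to all pairs $(p,\varphi)$.
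\end{proof}

For the lower bound we let a path choose an index by descending a tree. It then uses an arc $(u,v)$ and climbs back from a leaf of its choice. We exhibit a face on which the two leaves coincide. Disjoint paths are also used to compare indices in the hardness reduction of \cite{FPTW}. Our construction spends only $1+o(1)$ arcs per bit of the index.

\begin{Theorem}\label{T:channel}
Let $L\ge1$, $h\ge0$, and $b\ge1$ be integers, and let $M=2^L$. If
\[
h(L+2)+M+3\le k\qquad\text{and}\qquad(M+5)M^h+k+2b\le n,
\]
then $\Delta(M^h,b)\preceq\Pst{(k)}(D_n)$.
\end{Theorem}

\begin{proof}
Let $\Lambda$ be the digraph on $\{0,\dots,M\}$ with the arcs $(\alpha,\alpha+2^i)$, where $2^i$ divides $\alpha$ and $\alpha+2^i\le M$. The \emph{span} of such an arc is $2^i$. We need two properties of $\Lambda$. Let $1\le I,J\le M$.
\begin{enumerate}
\item[(A)] If a path from $0$ to $I-1$ and a path from $J$ to $M$ are node-disjoint, then $J\ge I$.
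\item[(B)] A path from $0$ to $I-1$ and a path from $I$ to $M$ have together at least $L$ arcs, and there are such paths with exactly $L$ arcs.
\end{enumerate}
To see (A), suppose that $J\le I-1$. The first path avoids $J$, so it has an arc $(\alpha,\beta)$ with $\alpha<J<\beta$. Two dyadic intervals are nested or have disjoint interiors. Hence no arc leads from a node strictly between $\alpha$ and $\beta$ to a node beyond $\beta$. The second path must therefore visit $\beta$, a contradiction.

For (B), note that $I-1$ and $M-I$ sum to $2^L-1$, so their binary expansions have $L$ ones in total. The spans along each path are powers of two that sum to the respective number, which gives the lower bound. It is attained by using the binary digits of $I-1$ in decreasing order and those of $M-I$ in increasing order.

We now build a digraph $G$. For every word $w$ of length $\ell<h$ over $\{1,\dots,M\}$, take a copy $\Lambda_w$ of $\Lambda$ with nodes $(w,\alpha)$. For every letter $I$, add the two \emph{connecting arcs}
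\[
(w,I-1)\to(wI,0)\qquad\text{and}\qquad(wI,M)\to(w,I).
\]
The arcs of $\Lambda_w$ and these connecting arcs have \emph{level} $\ell$. For every word $w$ of length $h$, take two nodes $(w,0)$ and $(w,M)$, and a path of $M$ arcs from $(w,0)$ to a new node $p_w$. Finally, take sets $U,V$ of $b$ nodes each, and add all arcs $(p_w,u)$, $(u,v)$, and $(v,(w,M))$ with $u\in U$ and $v\in V$. These remaining arcs have level $h$. Let $s=(\emptyset,0)$ and $t=(\emptyset,M)$.

The digraph has at most $3M^h+(M+2)M^h+2b$ nodes. By placing a path with fewer than $k$ new nodes in front of $s$, we may assume that $k=h(L+2)+M+3$.

By (B), for every word $w$ of length $h$ and every $(u,v)\in U\times V$ there is a simple $(s,t)$-path of length $k$ of the following form. It descends along the letters of $w$ to $p_w$, visits $u$, $v$, and $(w,M)$, and ascends along the same letters, using $L+2$ arcs on each level below $h$. Call these paths \emph{regular}.

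We construct faces $F_0\supseteq\dots\supseteq F_h$ of $\Pst{(k)}(G)$ that contain all regular paths and have this property:
\begin{quote}
$(*)$ Every path in $F_\ell$ has, for some word $w$ of length $\ell$, a subpath from $(w,0)$ to $(w,M)$ with $k-\ell(L+2)$ arcs. This \emph{middle part} consists exactly of the arcs of the path that have level at least $\ell$.
\end{quote}
Take $F_0=\Pst{(k)}(G)$. Suppose that $F_\ell$ is given, where $\ell<h$. We pass to smaller faces three times. Each time, regular paths satisfy the inequality in question with equality.

First, the middle part of a path in $F_\ell$ has more than $M$ arcs, so it cannot stay inside $\Lambda_w$. It leaves $\Lambda_w$ and returns, and hence it uses at least two connecting arcs of level $\ell$. Pass to the face on which exactly two are used. They are then $(w,I-1)\to(wI,0)$ and $(wJ,M)\to(w,J)$ for some $I,J$, and between them the path uses only arcs of higher level. Its other arcs of level $\ell$ form disjoint paths in $\Lambda_w$ from $0$ to $I-1$ and from $J$ to $M$.

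Second, by (A), the total span of the arcs used in copies of $\Lambda$ on level $\ell$ is $(I-1)+(M-J)\le M-1$. Pass to the face on which equality holds. There we have $J=I$.

Third, by (B), at least $L$ arcs in copies of $\Lambda$ on level $\ell$ are used. Let $F_{\ell+1}$ be the face on which exactly $L$ are used. It satisfies $(*)$ with the word $wI$.

For a path in $F_h$, the middle part runs from $(w,0)$ through $p_w$, some $u\in U$, and some $v\in V$ to $(w,M)$. Every triple $(w,u,v)$ occurs. Projecting onto the arcs incident with $U\cup V$ thus maps $F_h$ onto $\Delta(M^h,b)$.
\end{proof}

\begin{Theorem}\label{T:path}
There is a constant $\gamma>0$ such that the following holds for every cardinality sequence $c$ with $3\le k\le n-1$.\\[0.3em]
(i) $\Omega(2^{\gamma k}n^2)\le\xc(\Pst{c}(D_n))\le2^{O(k)}n^2\log n$.\\[0.3em]
(ii) If $k\le\log n$, then $\xc(\Pst{c}(D_n))\ge2^{k-O(k/\log k)}n^2$.
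\end{Theorem}

\begin{proof}
The upper bound is Lemma \ref{L:upper}. For the lower bounds we may assume that $c=(k)$, by Lemma \ref{L:relation} (a). Since the polytope has at least two vertices, we may also assume that $n$ is large. Put $b=\lfloor n/4\rfloor$.

(i) By Rothvoss \cite{Rot}, there is $0<\gamma_0\le1$ with $\xc(\PC{(k)}(K_k))\ge2^{\gamma_0k}$ for all large $k$. Let $C=4/\gamma_0$, and suppose first that $k\ge C\log n$. Restrict to $k+1$ nodes, identify $s$ with $t$, and forget the orientations. This shows $\PC{(k)}(K_k)\preceq\Pst{(k)}(D_n)$, which gives the bound $2^{\gamma_0k}\ge2^{\gamma_0k/2}n^2$.

Now let $k<C\log n$, so that $k\le n/4$. For $k\in\{3,4\}$, use Lemma \ref{L:relation} (d), (b) and \eqref{delta}. For $k\ge5$, apply Theorem \ref{T:channel} with $L=1$ and
\[
h=\min\{\lfloor(k-5)/3\rfloor,\ \lfloor\log(n/28)\rfloor\}.
\]
By \eqref{delta}, the extension complexity is at least $2^hb^2=\Omega(\min\{2^{k/3},n\}\,n^2)$. The minimum is at least $2^{k/C}$, so $\gamma=\gamma_0/4$ works in both cases.

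(ii) For bounded $k$ this follows from (i). For large $k$, choose
\[
L=\lfloor\tfrac12\log k\rfloor,\qquad h=\lfloor(k-M-3)/(L+2)\rfloor,
\]
where $M=2^L\le\sqrt k$. Then $k-O(k/\log k)\le Lh\le k-2k/(L+2)$. In particular, $(M+5)M^h+k\le2^{k-1}\le n/2$. Theorem \ref{T:channel} and \eqref{delta} give the bound $2^{Lh}b^2$.
\end{proof}

\subsection{Paths of bounded length}

For nonnegative costs only the dominant matters. If $c=(1,\dots,k)$, one may then replace paths by walks, and the Bellman--Ford recursion yields the layered formulation \cite{Gou}. We show that its size is optimal. Our graph follows a reduction of Kociumaka and Polak \cite{KP}, who proved a conditional lower bound on the running time for this problem.

\begin{Theorem}\label{T:hop}
For $3\le k\le n/2$, both $\dom\Pst{\le k}(D_n)$ and $\dom\Pst{\le k}(K_n)$ have extension complexity $\Theta(kn^2)$.
\end{Theorem}

\begin{proof}
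By Lemma \ref{L:relation} (b), we need the upper bound only for $D_n$ and the lower bound only for $K_n$.

Form the acyclic digraph on $N\times\{0,\dots,k\}$ with arcs $(u,i)\to(v,i+1)$ for $(u,v)\in A$ and for $u=v=t$. Its paths from $(s,0)$ to $(t,k)$ project to the $(s,t)$-walks with at most $k$ arcs, and each such walk contains a path with at most $k$ arcs. Lemma \ref{L:basic} (iv) gives the upper bound.

For the lower bound, let $a=\lceil(k-2)/2\rceil$ and $b=\lfloor(n-a-k+2)/2\rfloor$. Then $a\ge k/6$ and $b\ge\max\{2,n/8\}$. Take disjoint paths $p_1,\dots,p_a$ and $r_1,\dots,r_{k-2}$ with $p_1=s$ and $r_{k-2}=t$, and sets $U,V$ of $b$ further nodes each. For $u\in U$, $v\in V$, and $1\le i,j\le a$, add the edges $p_iu$, $uv$, and $vr_j$. Give them the weights
\[
W+a-i,\qquad W,\qquad W+j,
\]
respectively, where $W=a+1$. The edges of the two paths get weight $0$.

Each of the three kinds of added edges forms an $(s,t)$-cut. A path with four or more added edges has weight at least $4W>3W+a$. A path with exactly three, say $p_iu$, $uv$, and $vr_j$, has length $k+i-j$ and weight $3W+a+j-i$. If its length is at most $k$, its weight is thus at least $3W+a$, with equality if and only if $i=j$.

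The face of minimum weight of the dominant is therefore the convex hull of the paths with $i=j$, plus the cone spanned by the edges of weight $0$. Its projection onto the added edges is $\Delta(a,b)$. By \eqref{delta}, the extension complexity is at least $ab^2\ge kn^2/384$.
\end{proof}

\subsection{Formulations specific to odd or even paths}

Let $G=(N,E)$ be any undirected graph with two different nodes $s,t$, and let $P^{\rm odd}(G)$ be the convex hull of its odd $(s,t)$-paths. Schrijver and Seymour \cite{SS} proved that $\dom P^{\rm odd}(G)$ consists of the vectors $x\ge0$ that satisfy
\begin{equation}\label{SSineq}
\sum_{e\in E\setminus E(H)}|e\cap N(H)|\,x_e\ \ge\ 2
\end{equation}
for every subgraph $H$ of $G$ that contains $s$ and $t$ but no odd $(s,t)$-path. Here $N(H)$ and $E(H)$ are the node set and the edge set of $H$.

We replace these exponentially many inequalities by one signed flow for each node. Let $\vec E$ contain both orientations of every edge. For $g\in\R^{\vec E}$, let $\partial_v(g)$ be the sum of $g$ over the arcs leaving $v$ minus its sum over the arcs entering $v$. Consider the following system in $x\in\R^E$, $y\in\R^{\vec E}$, and $g^z\in\R^{\vec E}$ for $z\in N$:
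\begin{equation}\label{oddLP}
\begin{array}{rcll}
\partial_s(y)\ =\ -\partial_t(y)&=&1,\\
g^s\ =\ -g^t&=&y,\\
\partial_v(g^z)&=&0&\text{for all }z\in N,\ v\in N\setminus\{s,t\},\\
-y\ \le\ g^z&\le&y&\text{for all }z\in N,\\
g^u_{uv}+g^v_{uv}&=&0&\text{for all }(u,v)\in\vec E,\\
y_{uv}+y_{vu}&\le&x_{uv}&\text{for all }uv\in E.
\end{array}
\end{equation}

\begin{Theorem}\label{T:odd}
The projection of the solution set of \eqref{oddLP} onto the variables $x$ is $\dom P^{\rm odd}(G)$. Hence the dominants of the odd and of the even $(s,t)$-paths of $G$ have extension complexity $O(|N||E|)$.
\end{Theorem}

\begin{proof}
Given an odd path $s=v_0,\dots,v_q=t$, let $x$ and $y$ be its undirected and its directed incidence vector. Put $g^{v_i}=(-1)^iy$, and $g^z=0$ for all $z$ outside the path. This is a solution. The projection is convex and closed under increasing $x$, so it contains the dominant.

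Conversely, take any solution. Then $y\ge0$ and $x\ge0$. Let $H$ be a subgraph as in \eqref{SSineq}. We construct vectors $\mu^v\in\R^{\vec E}$ for $v\in N$ such that
\begin{enumerate}
\item[(a)] $-y\le\mu^v\le y$ for all $v$, and $\mu^v=0$ for $v\notin N(H)$;
\item[(b)] $\partial_v(\mu^v)$ is $1$ for $v\in\{s,t\}$ and $0$ otherwise;
\item[(c)] $\mu^u_{uv}=\mu^v_{uv}$ for every arc $(u,v)$ with $uv\in E(H)$.
\end{enumerate}
These properties imply \eqref{SSineq}, because
\[
2=\sum_{v\in N}\partial_v(\mu^v)=\sum_{(u,v)\in\vec E}(\mu^u_{uv}-\mu^v_{uv})\le\sum_{e\in E\setminus E(H)}|e\cap N(H)|\,x_e.
\]

If $s$ and $t$ lie in different components of $H$, put $\mu^v=y$ on the component of $s$, $\mu^v=-y$ on the component of $t$, and $\mu^v=0$ elsewhere.

Otherwise, let $H_0$ be their common component. Let $K$ be the union of the blocks of $H_0$ on the way from $s$ to $t$ in the block tree. A nonbipartite block has paths of both parities between any two of its nodes, as one sees by linking the two nodes disjointly to an odd cycle. Since $H$ has no odd $(s,t)$-path, $K$ is bipartite with $s$ and $t$ on the same side. Let $\chi:N(K)\to\{1,-1\}$ be a proper coloring with $\chi(s)=\chi(t)=1$.

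The subgraph $K$ is induced in $H_0$, and every component of $H_0-N(K)$ has exactly one neighbor in $K$. For $v$ in such a component, let $\rho(v)$ be this neighbor. For $v$ in $K$, let $\rho(v)=v$. Define
\[
\mu^v=\chi(\rho(v))\,g^{\rho(v)}\quad\text{for }v\text{ in }H_0,\qquad\mu^v=0\quad\text{otherwise}.
\]
Property (a) is clear. Property (b) follows from flow conservation together with $\mu^s=y$ and $\mu^t=-y$. If $uv$ is an edge of $H$ outside $K$, then $\mu^u=\mu^v$. If $uv$ is an edge of $K$, then $\mu^u_{uv}-\mu^v_{uv}=\chi(u)(g^u_{uv}+g^v_{uv})=0$. This proves (c).

For even paths, attach a pendant edge at $t$, make its other end the terminal, and project this edge away.
\end{proof}

\section{Extension complexity of the other polytopes}

From now on, $\gamma$ denotes a sufficiently small positive absolute constant.

\subsection{The undirected cardinality constrained path polytope}

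\begin{Corollary}\label{C:upath}
For every cardinality sequence $c$ with $3\le k\le n-1$,
\[
\Omega(2^{\gamma k}n^2)\le\xc(\Pst{c}(K_n))\le2^{O(k)}n^2\log n.
\]
\end{Corollary}

\begin{proof}
The upper bound follows from Lemmas \ref{L:upper} and \ref{L:relation} (b). For the lower bound we may assume $c=(k)$. If $k\le4$, use Lemma \ref{L:relation} (d) and \eqref{delta}. If $k\ge5$, the numbers in Lemma \ref{L:relation} (e) satisfy $3\le k'\le n'-1$, $k'\ge k/2$, and $n'\ge n/2$. So Theorem \ref{T:path} applies.
\end{proof}

\subsection{The cardinality constrained cycle polytopes}

\begin{Corollary}\label{C:cycle}
Let $n\ge4$.\\[0.3em]
(a) $\xc(\PC{(3)}(K_n))=\binom n3$.\\[0.3em]
(b) For every cardinality sequence $c$ with $3\le k\le n$, both $\PC{c}(D_n)$ and $\PC{c}(K_n)$ satisfy \eqref{maincycle}.\\[0.3em]
(c) The dominant of $P_C(D_n)$ and the dominant of the odd cycles of $K_n$ have extension complexity $\Theta(n^3)$.
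\end{Corollary}

\begin{proof}
(a) This is Theorem \ref{T:triangle}.

(b) Splitting a node into $s$ and $t$ turns the directed cycles through that node into $(s,t)$-paths of $D_{n+1}$. Thus $\PC{c}(D_n)$ is the convex hull of $n$ linear images of $\Pst{c}(D_{n+1})$. The upper bounds follow from Lemmas \ref{L:upper}, \ref{L:basic} (ii), and \ref{L:relation} (b).

For the lower bounds it suffices to treat $\PC{(k)}(K_n)$, and by (a) we may assume $k\ge4$. Lemma \ref{L:relation} (c) and Corollary \ref{C:upath} give the term $2^{\gamma k}n^2$. It dominates $n^3/k$ up to a constant if $k>n/2$, so let $k\le n/2$.

Put $a=\lfloor n/(2k)\rfloor$ and $b=\lfloor n/4\rfloor$. Take disjoint paths $R_1,\dots,R_a$ with $k-3$ edges each, and sets $U,V$ of $b$ further nodes each. Join one end of every $R_i$ to all of $U$, the other end to all of $V$, and $U$ to $V$ by all edges. A cycle uses all edges of $R_i$ or none. If it uses two of the paths, its length is at least $2(k-3)+4>k$. So a cycle of length $k$ contains at most $k-3$ edges of the paths $R_i$. Equality holds exactly if it consists of one $R_i$, one node of $U$, and one node of $V$. This face projects onto $\Delta(a,b)$, and $ab^2=\Omega(n^3/k)$.

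(c) The odd cycles of $K_n$ with three edges span a face of their dominant, so (a) gives the lower bound. In $D_n$, keep only the arcs of a cyclically oriented $K_{b,b,b}$ with $b=\lfloor n/3\rfloor$, and argue in the same way.

For the upper bounds, apply Lemma \ref{L:basic} (iv) once for each node $r$, and then Lemma \ref{L:basic} (ii). In the directed case, split $r$ into $s$ and $t$. For odd cycles, use the paths from $(r,0)$ to $(r,1)$ in the bidirected bipartite double cover of $K_n$. They project to odd closed walks, each of which contains an odd cycle, and every odd cycle through $r$ arises in this way.
\end{proof}

\subsection{Polytopes of arbitrary patterns}

Let $H$ be a graph on $\{1,\dots,h\}$, $h\ge2$, without isolated nodes. Its \emph{blow-up} has the nodes $(i,a)$ with $1\le i\le h$ and $1\le a\le n$, and all edges $(i,a)(j,a')$ for which $ij$ is an edge of $H$. Each $x\in X:=\{1,\dots,n\}^h$ determines a \emph{transversal copy} of $H$ on the nodes $(i,x_i)$. Let $P_H(n)$ be the convex hull of the edge incidence vectors of these copies. We identify its vertices with $X$. Optimizing over $P_H(n)$ is the weighted constraint satisfaction problem with constraint graph $H$ and domain size $n$.

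A \emph{bramble} of $H$ is a family of nonempty connected node sets, any two of which intersect or are joined by an edge. Seymour and Thomas \cite{ST} proved that $H$ has a bramble such that every set of at most $\tw(H)$ nodes is disjoint from one of its members.

\begin{Theorem}\label{T:tw}
For every fixed graph $H$ as above, $\xc(P_H(n))=\Theta(n^{\tw(H)+1})$.
\end{Theorem}

\begin{proof}
Put $d=\tw(H)+1\le h$. The upper bound is well known; see, e.g., \cite{KK}. One takes a tree decomposition with bags of size at most $d$, introduces a probability distribution on the assignments of each bag, and requires adjacent bags to have the same marginal on their intersection.

For the lower bound, let $n\ge2$ and let $\mathcal B$ be a bramble as above. The \emph{labels} of a node $i$ of $H$ are $0$ and the sets $B\in\mathcal B$ that contain $i$. A \emph{pattern} $z$ assigns one of its labels to each node. Let $z^0$ be the all-zero pattern, and let $z^B$ have the label $B$ on $B$ and $0$ elsewhere. An edge of $H$ is \emph{irregular} for $z$ if $z$ agrees on both of its ends neither with $z^0$ nor with any single $z^B$. Fix a node $i_B$ in every $B\in\mathcal B$ and define
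\[
F(z)=1-\bigl|\{B\in\mathcal B:z_{i_B}=B\}\bigr|+h\cdot\bigl|\{\text{edges irregular for }z\}\bigr|.
\]
Then $F(z^0)=1$, and $F(z^B)=0$ for all $B\in\mathcal B$.

We claim that $F\ge0$. The subtracted term is at most $h$, so we may assume that no edge is irregular. If $z_i=B$, then $z$ agrees with $z^B$ on all neighbors of $i$. Since $B$ is connected, $z$ agrees with $z^B$ on $B$ and on all neighbors of $B$. If a second label $B'\in\mathcal B$ occurred, it would likewise occupy all of $B'$. This is impossible, because $B'$ contains a node of $B$ or a neighbor of $B$. So the subtracted term is at most $1$, and the claim follows.

Given $x\in X$, label the blow-up at random as follows. The nodes $(i,x_i)$ get the label $0$. Every other node $(i,a)$ independently gets a uniformly chosen label of $i$. For $x'\in X$, let $f_x(x')$ be the value of $F$ on the pattern that this labeling induces on $x'$. Each nonconstant term of $F$ depends only on the two ends of some edge of $H$. Hence $f_x$ is the restriction of an affine function. It is nonnegative on $X$, and $f_x(x)=1$.

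It remains to bound $\omega(T)$ for $T\subseteq X$. A \emph{sunflower} with \emph{kernel} $S$ is a set of points of $X$ that agree on the coordinates in $S$ and are pairwise different in every other coordinate. We admit only kernels with $|S|<d$. For $x\in T$, let $\sigma(x)\ge1$ be the largest size of a sunflower in $T$ that contains $x$.

Take such a sunflower, and choose $B\in\mathcal B$ disjoint from its kernel $S$. The nodes $(i,x_i)$ with $i\in S$ have the label $0$, as they do in $z^B$. Each of the other $\sigma(x)-1$ members therefore receives the pattern $z^B$ with probability at least $\pi:=(|\mathcal B|+1)^{-h}$. These events involve disjoint sets of random labels, so they are independent. Consequently,
\begin{equation}\label{survive}
\Pr[\,f_x>0\text{ on }T\,]\le(1-\pi)^{\sigma(x)-1}.
\end{equation}

The set $T_q:=\{x\in T:\sigma(x)=q\}$ contains no sunflower of size $q+1$. We bound its size by the argument of Erd\H os and Rado \cite{ER}. Prescribe the values on a set $S$ of fewer than $d$ coordinates. Among the points of $T_q$ with these values, choose a maximal sunflower with kernel $S$. It has at most $q$ members, and every point of $T_q$ with these values agrees with one of them in some coordinate outside $S$. These points are thus covered by at most $hq$ prescriptions on $|S|+1$ coordinates. Starting with $S=\emptyset$ and repeating this $d$ times, we obtain $|T_q|\le(hq)^dn^{h-d}$. Together with \eqref{survive}, this gives
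\[
\omega(T)\le n^{h-d}\sum_{q\ge1}(hq)^d(1-\pi)^{q-1}.
\]
The series converges to a constant that depends only on $H$. Since $|X|=n^h$, Lemma \ref{L:cover} yields $\xc(P_H(n))=\Omega(n^d)$.
\end{proof}

A graph $H$ is a \emph{core} if every homomorphism from $H$ to itself is an automorphism. Cliques and odd cycles are examples.

\begin{Corollary}
Let $H$ be a fixed core with at least one edge. The convex hull of the edge sets of all copies of $H$ in $K_n$ has extension complexity $\Omega(n^{\tw(H)+1})$ and $O(n^{\tw(H)+1}\log n)$. For $H=K_h$ it is $\Theta(n^h)$.
\end{Corollary}

\begin{proof}
A copy of $H$ in a blow-up of $H$ induces a homomorphism from $H$ to itself, so it is transversal. Hence $P_H(\lfloor n/h\rfloor)$ is a face of the polytope, and Theorem \ref{T:tw} gives the lower bound. For the upper bound, take $O(\log n)$ colorings with $h$ colors as in Lemma \ref{L:upper}, and all bijections between the colors and the nodes of $H$. The copies that respect a given coloring and bijection span a polytope isomorphic to a face of $P_H(n)$. Now apply Lemma \ref{L:basic} (ii). For cliques, use Lemma \ref{L:basic} (iii).
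\end{proof}

\section{Concluding remarks}

For triangles, for the dominants in Theorem \ref{T:hop} and Corollary \ref{C:cycle}, and for the polytopes $P_H(n)$, auxiliary variables cannot improve on dynamic programming by more than a constant factor. For paths with an arbitrary cardinality sequence, the extension complexity is $2^{\Theta(k)}n^2$ as soon as $k\ge\log\log n$.

Some gaps remain. We have not determined the base of the exponential in \eqref{mainpath}, nor whether the factor $\log n$ is needed for constant $k$. For cycles, we do not know whether $n^3$ and $2^{\gamma k}$ multiply when $k$ is much smaller than $\log n$. Finally, Theorem \ref{T:odd} shows that a dominant may have a small formulation although the polytope has none. It is natural to ask whether this also happens for the even cycles of a digraph.

\begin{thebibliography}{99}\small
\bibitem{AFHMS} P. Aboulker, S. Fiorini, T. Huynh, M. Macchia, and J. Seif, \emph{Extension complexity of the correlation polytope}, Oper. Res. Lett. 47 (2019).
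\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick, \emph{Color-coding}, J. ACM 42 (1995).
\bibitem{Balas} E. Balas, \emph{Disjunctive programming: properties of the convex hull of feasible points}, Discrete Appl. Math. 89 (1998).
\bibitem{CLRS} S.O. Chan, J.R. Lee, P. Raghavendra, and D. Steurer, \emph{Approximate constraint satisfaction requires large LP relaxations}, J. ACM 63 (2016).
\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960).
\bibitem{FMP} Y. Faenza, G. Mu\~noz, and S. Pokutta, \emph{New limits of treewidth-based tractability in optimization}, Math. Program. 191 (2022).
\bibitem{FKPT} S. Fiorini, V. Kaibel, K. Pashkovich, and D.O. Theis, \emph{Combinatorial bounds on nonnegative rank and extended formulations}, Discrete Math. 313 (2013).
\bibitem{FMPTW} S. Fiorini, S. Massar, S. Pokutta, H.R. Tiwary, and R. de Wolf, \emph{Exponential lower bounds for polytopes in combinatorial optimization}, J. ACM 62 (2015).
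\bibitem{Gou} L. Gouveia, \emph{Using variable redefinition for computing lower bounds for minimum spanning and Steiner trees with hop constraints}, INFORMS J. Comput. 10 (1998).
\bibitem{KPT} V. Kaibel, K. Pashkovich, and D.O. Theis, \emph{Symmetry matters for sizes of extended formulations}, SIAM J. Discrete Math. 26 (2012).
\bibitem{KS} V. Kaibel and R. Stephan, \emph{On cardinality constrained cycle and path polytopes}, arXiv:0710.3036 (2007).
\bibitem{KT} K. Khoshkhah and D.O. Theis, \emph{On the combinatorial lower bound for the extension complexity of the spanning tree polytope}, Oper. Res. Lett. 46 (2018).
\bibitem{KP} T. Kociumaka and A. Polak, \emph{Bellman--Ford is optimal for shortest hop-bounded paths}, Proc. ESA 2023.
\bibitem{KK} P. Kolman and M. Kouteck\'y, \emph{Extended formulation for CSP that is compact for instances of bounded treewidth}, Electron. J. Combin. 22 (2015).
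\bibitem{KPR} B. Komarath, A. Pandey, and C.S. Rahul, \emph{Monotone arithmetic complexity of graph homomorphism polynomials}, Algorithmica 85 (2023).
\bibitem{KMR} P.K. Kothari, R. Meka, and P. Raghavendra, \emph{Approximating rectangles by juntas and weakly exponential lower bounds for LP relaxations of CSPs}, Proc. STOC 2017.
\bibitem{Marx} D. Marx, \emph{Can you beat treewidth?}, Theory Comput. 6 (2010).
\bibitem{Rot} T. Rothvoss, \emph{The matching polytope has exponential extension complexity}, J. ACM 64 (2017).
\bibitem{SS} A. Schrijver and P.D. Seymour, \emph{Packing odd paths}, J. Combin. Theory Ser. B 62 (1994).
\bibitem{ST} P.D. Seymour and R. Thomas, \emph{Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B 58 (1993).
\bibitem{Yan} M. Yannakakis, \emph{Expressing combinatorial optimization problems by linear programs}, J. Comput. System Sci. 43 (1991).
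\bibitem{Tree} \emph{A near-cubic lower bound on the extension complexity of the spanning tree polytope}, arXiv:2612.14834 (2026).
\bibitem{FPTW} \emph{On problems exactly as hard as FPT = W[1]}, arXiv:2612.10657 (2026).
\end{thebibliography}
\end{document}
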